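# Matrix periodic Dirac operators at high energy: asymptotics to all orders and sharp finite-gap criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korotyaev found the leading high-energy asymptotics of periodic Dirac operators with a symmetric matrix potential in $H^1$, and one obstruction to having infinitely many gaps. We obtain asymptotics for every $L^2$ potential, and to all orders for Sobolev potentials. We show that his obstruction is the first of an infinite hierarchy. In $H^s$ exactly the first $\lfloor s\rfloor$ obstructions operate, and where they vanish, infinitely many gaps is the generic case. We also find the sharp Fourier decay threshold for the first obstruction, and a sharp bound for the sum of squared gap lengths.

## 1. Introduction

Let $v$ be a 1-periodic, locally square integrable $N\times N$ matrix function. On $L^2(\mathbb R,\mathbb C^{2N})$ consider
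$$K=-iJ\frac d{dt}+V,\qquad J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad V=\begin{pmatrix}0&v\\v^*&0\end{pmatrix}.$$
Let $M(z)$ be the monodromy matrix of $y'=iJ(z-V)y$. It satisfies $M(\bar z)^*JM(z)=J$, and its eigenvalues are called multipliers. By Floquet theory, $\sigma(K)$ is the set of $z$ with a unimodular multiplier. It is a locally finite union of intervals. The components of $\mathbb R\setminus\sigma(K)$ are the gaps.

Write $\langle f\rangle=\int_0^1f$ and $\hat v_n=\langle ve^{-2\pi int}\rangle$. Matrix norms are operator norms, and $e_1(H)\le e_2(H)\le\dots$ are the eigenvalues of a Hermitian matrix $H$. Put
$$\Gamma_n=\begin{pmatrix}0&\hat v_n\\ \hat v_n^*&0\end{pmatrix},\qquad A_1=\langle vv^*\rangle,\quad B_1=\langle v^*v\rangle,\quad \Lambda_1=A_1\oplus B_1,$$
and $\mu_j=e_j(A_1)$, $\nu_j=e_j(B_1)$.

### 1.1 Known results

For $N\ge2$, the strongest results I know are those of Korotyaev [1] (see also [2]). He assumes $v=v^\top$, so that $\mu_j=\nu_j$, and proves the following.

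* **(P1)** [1, Theorem 1.2]. If $v\in H^1$, the periodic or antiperiodic eigenvalues near $\pi n$ are $\pi n+e_j\big(\Gamma_n+\Lambda_1/(2\pi n)\big)+O(n^{-2})$.
* **(P2)** [1, Theorem 1.2]. If also $\nu_1<\dots<\nu_N$, the large resonances (branch points of the Lyapunov function) are real. With $A_1$ diagonal, the proof gives them as $\pi n+\frac{\nu_j+\nu_k}{4\pi n}\pm|(\hat v_n)_{jk}|+O(n^{-2}+|n|\|\hat v_n\|^2)$.
* **(P3)** [1, Theorem 1.3]. Under the same hypotheses there are finitely many gaps unless $\nu_j+\nu_{N+1-j}$ is independent of $j$. A sufficient condition for infinitely many gaps is also given. It forces $n^2\|\hat v_n\|$ to be unbounded, so it never holds in $H^2$.
* **(P4)** For $v\in L^2$ the gaps $g$ satisfy $\sum|g|^2\le\frac8N\sum_j\nu_j$.

Finite-gap conditions for matrix Schrödinger operators are due to Chelkak and Korotyaev [3] and to Veliev [4], who allows multiple eigenvalues. Like (P3), they use the eigenvalues of a single averaged matrix. The later paper [5] concerns the vector NLS operator.

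For $N=1$, Djakov and Mityagin [6] treat $L^2$ potentials. Kappeler, Schaad and Topalov [7], following Marchenko, give expansions to all orders. I claim nothing new for $N=1$.

### 1.2 New results

From now on $v$ need not be symmetric, and eigenvalues may be multiple unless stated otherwise. For a Hermitian $2N\times2N$ matrix $H$ define
$$e_-(H)=\max_{\kappa\in\mathbb R}e_N(H+\kappa J),\qquad e_+(H)=\min_{\kappa\in\mathbb R}e_{N+1}(H+\kappa J),\qquad\gamma=e_+-e_-.$$
The index $\iota$ ranges over $\{1,\dots,2N,+,-\}$. For Hermitian $N\times N$ matrices $A,B$ put
$$\delta(A,B)=\max_j\big(e_j(A)+e_{N+1-j}(B)\big)-\min_j\big(e_j(A)+e_{N+1-j}(B)\big).$$
Let $I_n=[\pi n-\pi/2,\pi n+\pi/2]$.

**Theorem 1 (no smoothness).** Let $v\in L^2$ and $\rho_n=\sum_k\|\hat v_k\|/(1+|n-k|)$. Then $\rho_n\to0$. For large $|n|$, the interval $I_n$ contains exactly $2N$ periodic ($n$ even) or antiperiodic ($n$ odd) eigenvalues $z_{n,1}\le\dots\le z_{n,2N}$. There are real numbers $z_{n,\pm}$ such that
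$$I_n\setminus\sigma(K)=\{z:z_{n,-}<z<z_{n,+}\},\tag{1}$$
a set that may be empty, and for every $\iota$,
$$z_{n,\iota}=\pi n+e_\iota(H_n)+O(\rho_n^2),\qquad H_n=\Gamma_n+\sum_{k\ne n}\frac{\Gamma_k^2}{2\pi(n-k)}.$$

**Corollary 2 (sharp threshold).** Suppose $\sum k^2\|\hat v_k\|^4<\infty$, as holds for $v\in H^{1/2}$ and for $v$ of bounded variation. Then
$$z_{n,\iota}=\pi n+e_\iota\big(\Gamma_n+\Lambda_1/(2\pi n)\big)+o(1/n).\tag{2}$$
There are finitely many gaps whenever
$$\limsup_{|n|\to\infty}|n|\,\|\hat v_n\|<\frac{\delta(A_1,B_1)}{8\pi}.$$
The constant $1/(8\pi)$ cannot be increased, even for symmetric $v$.

In Section 4 we construct Hermitian matrices $\Lambda_l=A_l\oplus B_l$, $l\ge1$, by an explicit recursion. Each is a continuous polynomial function of $v\in H^{\max(1,l-1)}$. The first is $\Lambda_1$ above, and
$$\Lambda_2=\sum_k2\pi k\,\Gamma_k^2-J\sum_{k\ne0}\frac{(\widehat{V^2})_k^*\,(\widehat{V^2})_k}{2\pi k}.\tag{3}$$
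Write $\Lambda^{(m)}(\epsilon)=\sum_{l=1}^m\epsilon^l\Lambda_l=A^{(m)}(\epsilon)\oplus B^{(m)}(\epsilon)$. Throughout, $\epsilon=1/(2z)$.

**Theorem 3 (all orders).** Let $v\in H^m$, with $m\ge1$ an integer. The numbers in (1) can be chosen so that every $z=z_{n,\iota}$ satisfies
$$z=\pi n+e_\iota\big(\Gamma_n+\Lambda^{(m+1)}(\epsilon)\big)+o(|n|^{-m-1}).$$
With $O$ in place of $o$, this holds uniformly on bounded subsets of $H^m$.

The main term has Lipschitz constant $O(n^{-2})$ in $z$, so the equation can be solved by iteration from $z=\pi n$. Already for $m=1$ it gives one more term than (P1).

By Rellich's theorem [8, §II.6], near $\epsilon=0$ we can write
$$A^{(m+1)}=U\operatorname{diag}(\alpha_j)U^{-1},\qquad B^{(m+1)}=\tilde U\operatorname{diag}(\beta_j)\tilde U^{-1}.$$
All factors are analytic, and $U,\tilde U$ are unitary for real $\epsilon$. Let $D(z)$ be the discriminant of the characteristic polynomial of $M(z)$. For symmetric $v$,
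$$D=\mathrm{const}\cdot\prod_j(\Delta_j^2-1)\prod_{j<k}(\Delta_j-\Delta_k)^4,$$
where $\Delta_j$ are the Lyapunov functions of [1]. So the resonances are zeros of $D$.

**Theorem 4 (resonances).** Let $v\in H^m$ and $1\le p\le m$. Suppose that all $\alpha_j-\alpha_k$ and $\beta_j-\beta_k$, $j\ne k$, vanish at $0$ to order at most $p$. Apart from finitely many, the zeros of $D$ are real, and they can be listed with multiplicity as
$$z_{jk}^{n,\pm}=c^n_{jk}\pm\big|(U(0)^*\hat v_n\tilde U(0))_{jk}\big|+O(|n|^p\|\hat v_n\|^2)+o(|n|^{-m-1}),\qquad 1\le j,k\le N.$$
Here $c_{jk}^n\in I_n$ solves $z=\pi n+\frac12(\alpha_j(\epsilon)+\beta_k(\epsilon))$. For real $z$ with $|z|$ large, the number of multipliers off the unit circle is twice the number of intervals $(z_{jk}^{n,-},z_{jk}^{n,+})$ containing $z$.

The case $m=p=1$, $v=v^\top$ contains (P2).

We next determine exactly when the $\Lambda_l$ force finitely many gaps. Call $v$ **$m$-balanced at $\pm\infty$** if
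$$\delta\big(A^{(m)}(\epsilon),B^{(m)}(\epsilon)\big)=O(|\epsilon|^{m+1})\quad\text{as }\epsilon\to\pm0.$$
Every $v$ is $0$-balanced, and $\infty$-balanced means $m$-balanced for all $m$. The condition depends only on the traceless parts $\Phi_l(v)=(A_l^\circ,B_l^\circ)$ with $l\le m$.

Let $\mathcal X^s$ denote either $H^s$ or its subspace $\{v=v^\top\}$, with $H^\infty=C^\infty$. The maps $\Phi_l$ take values in a real vector space $\mathcal Y$. In the first case $\mathcal Y$ consists of all pairs of traceless Hermitian matrices. In the second it consists of such pairs of the form $(X,\bar X)$.

**Theorem 5 (the full hierarchy).** Let $0\le s\le\infty$, $m=\lfloor s\rfloor$ and $v\in\mathcal X^s$. Put
$$\mathcal F(v)=\{u\in\mathcal X^s:\Phi_l(u)=\Phi_l(v)\text{ for all integers }1\le l\le m\}.$$
The following are equivalent.

1. $v$ is $m$-balanced at $+\infty$.
2. Some $u\in\mathcal F(v)$ has infinitely many gaps in $(0,\infty)$.
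3. Such $u$ form a dense $G_\delta$ subset of $\mathcal F(v)$.

The same holds at $-\infty$. Moreover, every sequence in $\mathcal Y$ equals $(\Phi_l(u))_{l\ge1}$ for some $u\in\mathcal X^\infty$.

The criterion is explicit on the open set $Z_0\subset\mathcal X^s$ where $A_1$ and $B_1$ have simple spectra. There, write $\alpha_j=\sum_l\alpha_{j,l}\epsilon^l$ and $\beta_j=\sum_l\beta_{j,l}\epsilon^l$, labelled so that $\alpha_{j,1}=\mu_j$ and $\beta_{j,1}=\nu_j$. Being $m$-balanced at either end means lying in
$$Z_m=\{v\in Z_0:\ \alpha_{j,l}+\beta_{N+1-j,l}\text{ is independent of }j\text{ for each }l\le m\}.$$
The condition with $l=1$ is the one in (P3).

**Corollary 6.** Within $Z_0\subset\mathcal X^s$, the closure of the set of potentials with infinitely many gaps is exactly $Z_{\lfloor s\rfloor}$. Suppose $N\ge3$, or $N\ge2$ in the unrestricted class. Then $Z_l$ is nowhere dense in $Z_{l-1}$ for every integer $1\le l\le s$.

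For example, take $N\ge3$ and consider symmetric potentials with distinct $\nu_j$ that satisfy Korotyaev's identity. Generically they have infinitely many gaps in $H^1$, but finitely many in $H^2$. Still, by Theorem 5, some of them are $C^\infty$ and have infinitely many gaps.

Finally, the mean eigenvalue in (P4) can be replaced by the smallest one.

**Theorem 7.** For every $v\in L^2$,
$$\sum_g|g|^2\le4\min(\mu_1,\nu_1).$$
Equality holds for every constant $v$.

The proofs use classical ideas: averaging by gauge transformations (see [9] for a modern version for systems), Krein signatures, and the comparison of the Lyapunov exponent with a semicircle, familiar from the scalar theory [10].

## 2. Tools

Let $\mathfrak g=\{X:X^*J+JX=0\}$. This Lie algebra consists of the matrices $iJH$ with $H$ Hermitian. Superscripts $d$ and $o$ denote block-diagonal and block-off-diagonal parts. Let $\partial^{-1}f$ be the mean-zero primitive of $f-\langle f\rangle$.

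We use two substitutions in a periodic system $y'=Xy$.

*Gauge transformation.* For periodic $\Omega$, setting $y=e^\Omega u$ replaces the monodromy by a similar matrix and replaces $X$ by
$$X^\Omega=\sum_{q\ge0}\frac{\mathcal R^qX}{q!}-\sum_{q\ge0}\frac{\mathcal R^q\Omega'}{(q+1)!},\qquad\mathcal RY=[Y,\Omega].\tag{4}$$
If $X,\Omega\in\mathfrak g$, then $X^\Omega\in\mathfrak g$.

*Rotation.* Setting $y=e^{i\pi nJt}u$ multiplies the monodromy by $(-1)^n$ and replaces $X$ by $X_{[n]}-i\pi nJ$. Here $X_{[n]}$ is $X$ with its upper right block multiplied by $e^{-2\pi int}$ and its lower left block by $e^{2\pi int}$.

**Lemma 8.** Let $w'=(C+E(t))w$ and $w(0)=I$, where $C$ is constant, $\|C\|\le3$, and $\|E\|_{L^1}$ is sufficiently small. Put $\|E\|_*=\sup_{0\le t\le1}\|\int_0^tE\|$. Then the principal logarithm of $w(1)$ exists, and
$$\log w(1)=C+\langle E\rangle+O\big(\|E\|_*(\|C\|+\|E\|_{L^1})\big).$$
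It depends analytically on parameters, and it lies in $\mathfrak g$ if $C+E(t)\in\mathfrak g$.

*Proof.* Write $w=e^{tC}(I+G)$ and $\tilde E=e^{-tC}Ee^{tC}$. Then $G(t)=\int_0^t\tilde E+\int_0^t\tilde EG$. Integration by parts gives $\|\tilde E\|_*=O(\|E\|_*)$ and $\langle\tilde E\rangle=\langle E\rangle+O(\|C\|\|E\|_*)$. Hence $\sup\|G\|=O(\|E\|_*)$, and $G(1)$ equals $\langle E\rangle$ up to the stated error.

Since $3<\pi$, the function $\log(e^C(I+G))-C-G$ is analytic near $\{\|C\|\le3,\ G=0\}$. It vanishes when $G=0$, and its $G$-derivative vanishes at $C=G=0$. So it is $O(\|G\|(\|C\|+\|G\|))$.

Finally, $w^*=Jw^{-1}J$ implies $(\log w)^*=-J(\log w)J$. ∎

**Lemma 9.** Suppose that for complex $|\lambda|\le2$ the matrix $(-1)^nM(\pi n+\lambda)$ is similar to $\exp\big(iJ(\lambda-H(\lambda))\big)$. Suppose $H$ is analytic, Hermitian for real $\lambda$, and $\|H\|\le1/10$. Then each equation $\lambda=e_\iota(H(\lambda))$ has a unique solution $\lambda_\iota\in[-\pi/2,\pi/2]$. The numbers $z_{n,\iota}=\pi n+\lambda_\iota$ give the eigenvalues in Theorem 1 and satisfy (1).

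*Proof.* Each $e_\iota$ is 1-Lipschitz and vanishes at $0$. Cauchy's estimate gives $\|H'\|<1/2$ on $[-\pi/2,\pi/2]$. So $\lambda-e_\iota(H(\lambda))$ is strictly increasing there and has exactly one zero.

The matrix $T=J(\lambda-H)$ has norm less than $\pi$. Thus $\ker(e^{iT}-I)=\ker(\lambda-H)$, which identifies the eigenvalues with their multiplicities.

Next, $\pi n+\lambda\in\sigma(K)$ if and only if $T$ has a real eigenvalue $\kappa$. This means that $\lambda$ is an eigenvalue of $H(\lambda)+\kappa J$. For fixed $H$ and $|\kappa|\to\infty$, the lowest $N$ eigenvalues of $H+\kappa J$ tend to $-\infty$ and the others to $+\infty$. The union of their ranges is therefore $(-\infty,e_-(H)]\cup[e_+(H),\infty)$. So $\pi n+\lambda\notin\sigma(K)$ if and only if $e_-(H(\lambda))<\lambda<e_+(H(\lambda))$, that is, $\lambda_-<\lambda<\lambda_+$. ∎

Let $\Xi$ be the $N\times N$ matrix with ones on the antidiagonal and zeros elsewhere.

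**Lemma 10.** If $H=\begin{pmatrix}A&b\\b^*&B\end{pmatrix}$ is Hermitian, then
$$\gamma(H)\le2\|b\|-\tfrac12\delta(A,B).$$
Equality holds if $b=rU\Xi\tilde U^*$, where $r\ge0$ and the unitary matrices $U,\tilde U$ diagonalize $A,B$ with increasing eigenvalues.

*Proof.* Put $a_j=e_j(A)$, $b_j=e_j(B)$ and $m_j=(a_j+b_{N+1-j})/2$. First let $b=0$ and $\kappa=(b_{N+1-j}-a_j)/2$. Among the numbers $a_i+\kappa$ and $b_i-\kappa$, at least $N+1$ are $\le m_j$ and at least $N+1$ are $\ge m_j$. Hence $e_+\le\min_j m_j$ and $e_-\ge\max_j m_j$. The Lipschitz property gives the inequality for general $b$.

In the special case, $H+\kappa J$ is unitarily equivalent to a direct sum of $N$ blocks of size two. The $j$th block has one eigenvalue $\le m_j-r$ and one $\ge m_j+r$. So $e_+\ge\min_j m_j+r$ and $e_-\le\max_j m_j-r$. ∎

**Lemma 11.** Let $T=T_0+F$ with $T_0$ diagonal. Suppose a group of diagonal entries of $T_0$, with coordinate projection $P$, is at distance at least $d$ from the others. If $\|F\|/d$ is small, the eigenvalues of $T$ near this group are those of a matrix $PTP+O(\|F\|^2/d)$ acting on $\operatorname{ran}P$. This matrix depends analytically on parameters.

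*Proof.* The Riesz projection of the group is $P+O(\|F\|/d)$. Its range is the graph of a map $Y=O(\|F\|/d)$ from $\operatorname{ran}P$ to $\ker P$. On this graph $T$ is similar to $PTP+PFY$. ∎

## 3. Rough potentials

**Proof of Theorem 1.** The sequence $\rho_n$ is a convolution of two $\ell^2$ sequences, so it tends to $0$.

Let $z=\pi n+\lambda$ with $|\lambda|\le2$. After rotation the coefficient of the system is $C+\Omega'$, where
$$C=iJ(\lambda-\Gamma_n),\qquad\Omega=\partial^{-1}(-iJV_{[n]})\in\mathfrak g.$$
The matrix $\Omega$ is Hermitian and off-diagonal, with upper right block
$$\sum_{k\ne n}\frac{\hat v_k\,e^{2\pi i(k-n)t}}{2\pi(n-k)}.$$
Thus $\|\Omega\|_\infty\le\rho_n$, while $\|\Omega'\|_{L^1}=O(1)$. By (4), the gauge transformation by $\Omega$ produces the coefficient $C+E$ with
$$E=[C,\Omega]+\tfrac12[\Omega',\Omega]+O_{L^1}(\rho_n^2).$$
We have $\|E\|_{L^1}=O(\rho_n)$. Since $\langle\Omega\rangle=0$, integration by parts gives
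$$\langle E\rangle=\langle\Omega'\Omega\rangle+O(\rho_n^2)=-iJ\sum_{k\ne n}\frac{\Gamma_k^2}{2\pi(n-k)}+O(\rho_n^2).$$
By Lemma 8, the hypothesis of Lemma 9 holds with $H(\lambda)=H_n+O(\rho_n(\rho_n+|\lambda|))$. Since $H_n=O(\rho_n)$, we get $\lambda_\iota=O(\rho_n)$. Hence $\lambda_\iota=e_\iota(H_n)+O(\rho_n^2)$. ∎

In particular, all gaps are bounded.

**Proof of Corollary 2.** We have
$$2\pi n(H_n-\Gamma_n)-\Lambda_1=\sum_{k\ne n}\frac{k\,\Gamma_k^2}{n-k}-\Gamma_n^2\longrightarrow0,$$
because $(k\|\hat v_k\|^2)\in\ell^2$.

Put $x_k=|k|^{1/2}\|\hat v_k\|$, so that $x\in\ell^4$. The terms of $\rho_n$ with $|k|\le|n|/2$ contribute $o(|n|^{-1/2})$, since $x_k\to0$. The other terms do too, since $\ell^4*\ell^{4/3}\subset c_0$. Thus $\rho_n^2=o(1/n)$, and (2) follows.

By (2) and Lemma 10,
$$z_{n,+}-z_{n,-}\le2\|\hat v_n\|-\frac{\delta(A_1,B_1)}{4\pi|n|}+o(1/n).$$
This proves the finiteness criterion.

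For sharpness, fix $A=\operatorname{diag}(\nu_j)$ with $0<\nu_1\le\dots\le\nu_N$, and fix $c>\delta(A,A)/(8\pi)$. Choose $n_0$ so that $\theta=c^2\sum_{|n|\ge n_0}n^{-2}<\nu_1$, and set
$$v=(A-\theta)^{1/2}+c\,\Xi\sum_{|n|\ge n_0}n^{-1}e^{2\pi int}.$$
This potential is symmetric and of bounded variation. It has $A_1=B_1=A$ and $|n|\|\hat v_n\|\to c$. By (2) and the equality case of Lemma 10,
$$n(z_{n,+}-z_{n,-})\to2c-\delta(A,A)/(4\pi)>0\qquad(n\to+\infty).\quad∎$$

## 4. The normal form

For an integer $d\ge0$, let $\mathcal P_d$ consist of finite sums of maps
$$V\mapsto\sum_{k\in\mathbb Z^q}c(k)\,J^a\hat V_{k_1}\cdots\hat V_{k_q}e^{2\pi i(k_1+\dots+k_q)t},\qquad|c(k)|\le C\big(1+\max_i|k_i|\big)^d,\tag{5}$$
where $q\ge1$ and $a\in\{0,1\}$. Put $\mathcal P_{-1}=\{0\}$.

Since $J$ anticommutes with $V$, we have $\mathcal P_d\mathcal P_{d'}\subset\mathcal P_{d+d'}$. Differentiation maps $\mathcal P_d$ into $\mathcal P_{d+1}$. The mean, $\partial^{-1}$, and taking diagonal or off-diagonal parts all preserve $\mathcal P_d$.

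For $s\ge\max(1,d)$, an element of $\mathcal P_d$ is a continuous polynomial map $H^s\to H^{s-d}$, bounded on bounded sets. To see this, put the Sobolev weight on the largest frequency and use $\ell^2*\ell^1\subset\ell^2$.

Insert $X=\frac{iJ}{2\epsilon}-iJV$ and a formal series $\Omega=\sum_{l\ge1}\epsilon^l\Omega_l$ into (4). Since $\frac12[iJ,\Omega]=iJ\Omega^o$, the choice $\Omega_1^o=V$ gives
$$X^\Omega=iJz+\sum_{l\ge1}\epsilon^l\big(iJ\Omega_{l+1}^o-\Omega_l'+G_l\big).$$
Give $V$, $\Omega_a$, $\Omega_a'$ the weights $1$, $a$, $a+1$. Then $G_l$ is a finite sum of commutators with at least two such factors and total weight $l+1$. Its two-factor part is
$$\tfrac12\sum_{a+b=l+1}[iJ\Omega_a^o,\Omega_b]-[iJV,\Omega_l]-\tfrac12\sum_{a+b=l}[\Omega_a',\Omega_b].\tag{6}$$
Only this part contains $\Omega_l$.

For off-diagonal $Y,Z$ we have
$$[iJY,Z]=iJ(YZ+ZY)=[iJZ,Y].$$
It follows that $G_1^d=-iJV^2$, and that for $l\ge2$ the terms of $G_l^d$ containing $\Omega_l$ cancel. We may therefore define, in this order,
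$$\Lambda_l=iJ\langle G_l^d\rangle,\qquad\Omega_l^d=\partial^{-1}G_l^d,\qquad\Omega_{l+1}^o=-iJ\big((\Omega_l^o)'-G_l^o\big).\tag{7}$$
The coefficient of $\epsilon^l$ in $X^\Omega$ is then $-iJ\Lambda_l$. By induction all $\Omega_l$ lie in $\mathfrak g$ and all $\Lambda_l$ are Hermitian.

If $v=v^\top$, the map $Y\mapsto S\bar YS$ with $S=\begin{pmatrix}0&I\\I&0\end{pmatrix}$ fixes $V$ and $iJ$. It then fixes everything in (7), so $B_l=\bar A_l$.

**Lemma 12.** Let $W_l=(-iJ\partial)^{l-1}V$. Then $\Omega_l^o-W_l\in\mathcal P_{l-2}$, and $G_l,\ \Omega_l^d,\ (\Omega_l^d)'\in\mathcal P_{l-1}$. Moreover,
$$\Lambda_l=\sum_k(2\pi k)^{l-1}\Gamma_k^2+\langle F_l\rangle\quad\text{with }F_l\in\mathcal P_{l-2}.\tag{8}$$

*Proof.* Inductively, a factor of weight $a$ lies in $\mathcal P_{a-1}$. A term of $G_l$ with $q$ factors then lies in $\mathcal P_{l+1-q}$. Together with (7), this proves the first assertions.

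Now compute $G_l^d$ modulo $\mathcal P_{l-2}$. We may drop the terms with at least three factors and the terms $[(\Omega_a^d)',\Omega_b^d]$. We may also replace $\Omega_a^o$ by $W_a$. Since $W_a'=iJW_{a+1}$, the two sums in (6) cancel except for one term. This leaves
$$G_l^d\equiv-\tfrac12[iJV,W_l]=-\tfrac{iJ}2(VW_l+W_lV).$$
The matrix $W_l$ is Hermitian with upper right block $(-i\partial)^{l-1}v$. Parseval's identity gives (8). ∎

To obtain (3), put $f=\Omega_1^d=-iJ\partial^{-1}V^2$. The three-factor part of $G_2$ is $-\frac13[[iJV,\Omega_1],\Omega_1]$, whose diagonal part is $-iJ[V^2,f]$. Hence
$$G_2^d=-\tfrac12[V',V]-\tfrac12[f',f]-iJ[V^2,f].$$
The last two terms together have mean $\langle f'f\rangle$, and Parseval's identity gives (3).

**Proof of Theorem 3.** Use the finite sum $\Omega=\sum_{l\le m}\epsilon^l\Omega_l$, which lies in $H^1$. Then $\epsilon X^\Omega$ is an $L^2$-valued analytic function of $\epsilon$, and
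$$X^\Omega=iJ\big(z-\Lambda^{(m)}(\epsilon)-\epsilon^m\Omega_{m+1}^o\big)+\epsilon^{m+1}\tilde G+O_{L^2}(|\epsilon|^{m+2}).\tag{9}$$
Here $\tilde G\in L^2$ is $G_{m+1}$ with $\Omega_{m+1}$ set to zero. By the cancellation noted above, $\tilde G^d=G_{m+1}^d$.

Let $z=\pi n+\lambda$ with $|\lambda|\le2$, and rotate. The coefficient becomes $C+E$ with $C=iJ(\lambda-\Lambda^{(m)})$ and $\|E\|_{L^1}=O(|n|^{-m})$. The Riemann–Lebesgue lemma gives $\|E\|_*=o(|n|^{-m})$. We also have
$$\Omega^o_{m+1}-W_{m+1}\in H^1,\qquad\langle(W_{m+1})_{[n]}\rangle=(2\pi n)^m\Gamma_n=o(1),\qquad 2\pi n\epsilon=1+O(1/n).$$
Therefore $\langle E\rangle=-iJ(\Gamma_n+\epsilon^{m+1}\Lambda_{m+1})+o(|n|^{-m-1})$. By Lemma 8, the hypothesis of Lemma 9 holds with
$$H(\lambda)=\Gamma_n+\Lambda^{(m+1)}(\epsilon)+o(|n|^{-m})\big(|\lambda|+|n|^{-1}\big).\tag{10}$$
In particular $H=O(1/n)$, so $\lambda_\iota=O(1/n)$, and the theorem follows. With $O$ in place of $o$, every estimate depends only on a bound for $\|v\|_{H^m}$. ∎

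Subtract the formulas for the two gap edges and use $\frac d{dz}\Lambda^{(m)}=O(n^{-2})$. Uniformly on bounded subsets of $H^m$, this gives
$$(1+O(n^{-2}))(z_{n,+}-z_{n,-})=\gamma\big(\Gamma_n+\Lambda^{(m)}(\epsilon_n)\big)+O(|n|^{-m-1}),\qquad\epsilon_n=\frac1{2z_{n,-}}.\tag{11}$$

## 5. Resonances: proof of Theorem 4

**Step 1: no large zeros with $|\operatorname{Im}z|\ge1$.** Apply Duhamel's formula to (9). For $Z\in L^1$, the Riemann–Lebesgue lemma gives $\int_0^1e^{iJz(1-2t)}Z(t)\,dt=o(e^{|\operatorname{Im}z|})$ as $|z|\to\infty$. So $M(z)$ is similar to
$$\operatorname{diag}\big(e^{i(z-\alpha_j)}\big)\oplus\operatorname{diag}\big(e^{-i(z-\beta_k)}\big)+o\big(|z|^{-m}e^{|\operatorname{Im}z|}\big).$$
Each of the $N$ larger diagonal entries is at distance at least $c|z|^{-p}e^{|\operatorname{Im}z|}$ from all other entries. By Gershgorin's theorem there are $N$ simple multipliers outside the unit circle. Applying this at $\bar z$ and using $M(\bar z)^*JM(z)=J$ gives $N$ simple multipliers inside it. Hence $D(z)\ne0$.

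**Step 2: reduction to pairs.** The discs $|z-\pi n|<2$ cover the remaining strip. In such a disc, $D$ has the same zeros, with multiplicity, as the discriminant of
$$T=(U\oplus\tilde U)^{-1}J(\lambda-H(\lambda))(U\oplus\tilde U)=\operatorname{diag}(\lambda-\alpha_j)\oplus\operatorname{diag}(\beta_k-\lambda)+F.$$
This is because $\kappa\mapsto e^{i\kappa}$ is univalent on $|\kappa|<\pi$.

Choose $d=c|n|^{-p}$ so that the $\alpha_j$ are at least $d$ apart throughout the disc, and likewise the $\beta_k$. By (10), $\|F\|=o(d)$. Put
$$\phi_{jk}=\lambda-\tfrac12(\alpha_j+\beta_k)=(z-c_{jk}^n)(1+O(n^{-2})),\qquad\mathbb D_{jk}=\{|z-c_{jk}^n|\le d/8\}.$$
The entries $\lambda-\alpha_j$ and $\beta_k-\lambda$ differ by $2\phi_{jk}$. Outside $\mathbb D_{jk}$ they are at least $d/5$ apart. Inside it they are within $d/3$ of each other and at least $2d/3$ from all other entries.

So eigenvalues of $T$ can coincide only within such pairs. The zeros of $D$ are, with multiplicity, the zeros of the discriminants of the pairs in the discs $\mathbb D_{jk}$.

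Fix $j,k$, and put $\phi=\phi_{jk}$ and $b=(U(0)^*\hat v_n\tilde U(0))_{jk}$. On $\mathbb D_{jk}$ we have $\lambda=O(1/n)$. By (10) and Lemma 11, the pair consists of the eigenvalues of an analytic matrix
$$\begin{pmatrix}\lambda-\alpha_j&-b\\ \bar b&\beta_k-\lambda\end{pmatrix}+O(\eta),\qquad\eta=|n|^p\|\hat v_n\|^2+o(|n|^{-m-1}).$$
One quarter of its discriminant is
$$f=(\phi+O(\eta))^2-(b+O(\eta))(\bar b+O(\eta)).\tag{12}$$
Since $|b|+\eta=o(d)$, Rouché's theorem shows that $f$ has exactly two zeros in $\mathbb D_{jk}$.

**Step 3: the zeros are real.** For real $z$ we have $T^*=JTJ$. Thus unpaired eigenvalues are real, and each pair is invariant under conjugation. So $f$ is real on the real diameter of $\mathbb D_{jk}$, and it is positive at both ends.

Suppose $f>0$ on the whole diameter. Then the larger eigenvalue of the pair is real and simple throughout. If $u$ is its eigenvector, then $Ju$ is the corresponding eigenvector of $T^*$. Simplicity gives $(Ju,u)\ne0$, so the sign of $(Ju,u)$ is constant.

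But at the right end $u$ is close to the $j$th coordinate vector, and at the left end it is close to the $(N+k)$th. These give opposite signs, a contradiction. Hence $f$ has a real zero, and so both zeros are real. The pair is non-real exactly between them, which proves the last assertion of the theorem.

**Step 4: location.** At a zero, (12) gives $|\phi|=|b|+O(\eta)$. If $|b|\le C\eta$, the asserted formula follows at once. If $|b|>C\eta$ with $C$ large, then $f(c_{jk}^n)<0$. The zeros then lie on opposite sides of $c^n_{jk}$, and the formula follows again. ∎

## 6. The hierarchy of obstructions

The key step is to open a distant gap while keeping the $\Phi_l$ exactly fixed.

Fix $L\ge1$. Let $a=(a_1,\dots,a_{3L+1})$ be $N\times N$ matrices, taken symmetric in the symmetric class. Define $Q=(Q_1,\dots,Q_L)$, with values in $\mathcal Y^L$, by
$$Q_l(a)=\sum_k(2\pi k)^{l-1}\big((a_ka_k^*)^\circ,(a_k^*a_k)^\circ\big).$$
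Call $a$ *regular* if $dQ(a)$ is onto $\mathcal Y^L$.

**Lemma 13.** Let $\mathcal E$ be unitary, and symmetric in the symmetric class. Then $Q$ has a regular zero with $a_1=\mathcal E$. Every point of $\mathcal Y^L$ is the image of a regular point.

*Proof.* Let $\Theta=\operatorname{diag}(e^{i},e^{2i},\dots,e^{Ni})$ and let $\Pi$ be the cyclic shift. Split the remaining $3L$ indices into three groups of size $L$. On these groups let $a_k$ equal $I,\Theta,\Pi$ in the unrestricted class, and $I,\Theta^2,I$ in the symmetric class. All $a_k$ are unitary, so $Q(a)=0$.

*Unrestricted class.* Let traceless Hermitian pairs $(X_l,Y_l)_{l\le L}$ annihilate the range of $dQ(a)$. Put $X(x)=\sum x^{l-1}X_l$ and $Y(x)=\sum x^{l-1}Y_l$. Varying $a_k$ in the directions $ha_k$, with $h$ Hermitian, gives
$$X(2\pi k)+a_kY(2\pi k)a_k^*=0.$$
A polynomial of degree less than $L$ with $L$ zeros vanishes. So $X_l+SY_lS^*=0$ for $S=I,\Theta,\Pi$. Then $Y_l$ commutes with $\Theta$ and $\Pi$, so it is scalar. Being traceless, it is zero, and so is $X_l$.

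*Symmetric class.* Here only the first component of $Q_l$ matters, so an annihilator is a family $(X_l)$. Vary $a_k=S^2$, for $S\in\{I,\Theta\}$, in the directions $ShS$ with $h$ real symmetric. The variation of $a_ka_k^*$ is $2ShS^*$. As before, the entries of both $X_l$ and $\Theta^*X_l\Theta$ must have zero real part. Since $\sin(j-k)\ne0$ for $j\ne k$, this forces $X_l=0$.

Thus the images of regular points cover a neighbourhood of $0$. By homogeneity they cover $\mathcal Y^L$. ∎

**Lemma 14.** Let $0\le r<\infty$. Assume either $v\in\mathcal X^r$ with $L\le r$, or $v\in\mathcal X^\infty$. For positive integers $R$ put
$$w_R(a)=R^{-r}\sum_{k=1}^{3L+1}a_ke^{2\pi ikRt}.$$
If $a^0$ is regular, then for large $R$ there are $a(R)\to a^0$ such that
$$\Phi_l\big(v+w_R(a(R))\big)=\Phi_l(v)+R^{l-1-2r}Q_l(a^0),\qquad1\le l\le L.$$

*Proof.* We claim that, locally uniformly in $a$,
$$R^{2r+1-l}\big(\Phi_l(v+w_R(a))-\Phi_l(v)\big)\longrightarrow Q_l(a).\tag{13}$$
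The quadratic term in (8) has this limit, because $\hat v_k=o(|k|^{-r})$.

Now consider a term (5) of $F_l$, with $q$ factors and $d=l-2\ge0$. Let $x_k$ be the sum of the norms of the $k$th Fourier coefficients of the original and the perturbed $V$. Then $\sum x_k=O(1)$.

The change in the mean of this term involves only tuples with $k_1+\dots+k_q=0$ and $\max|k_i|\ge R$. In such a tuple the two largest frequencies are comparable, and both have modulus at least $R/q$. Apply Cauchy–Schwarz to these two frequencies with the others fixed. The change is at most
$$C\sum_{|k|\ge R/q}|k|^dx_k^2=O(R^{d-2r}).$$
The last bound uses $d\le2r$ in the first case and the smoothness of $v$ in the second. This proves (13).

The maps in (13) are real polynomials in $a$ of bounded degree, so their coefficients converge. The implicit function theorem at $a^0$, with these coefficients as parameters, gives $a(R)$. ∎

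**Proof of Theorem 5.** The implication (3)⇒(2) is trivial.

*(2)⇒(1).* It suffices to treat $1\le m<\infty$. The function $\delta(A^{(m)}(\epsilon),B^{(m)}(\epsilon))$ is the same for all $u\in\mathcal F(v)$. By Rellich's theorem it agrees with an analytic function for small $\epsilon\ge0$. If (1) fails, it is therefore at least $c\epsilon^m$ for small $\epsilon>0$, with $c>0$. Since $\hat u_n=o(n^{-m})$, Lemma 10 and (11) give $z_{n,+}<z_{n,-}$ for all large $n$. So (2) fails.

*(1)⇒(3).* Let $O_T$ be the set of potentials whose spectrum does not contain $(T,\infty)$. It is open in $L^2$, because the monodromy depends continuously on the potential. The set in (3) is $\mathcal F(v)\cap\bigcap_{T\in\mathbb N}O_T$.

The fibre $\mathcal F(v)$ is closed in a complete metric space, and all its elements are balanced. By Baire's theorem, it suffices to approximate an arbitrary balanced $v$ by elements of $\mathcal F(v)\cap O_T$.

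*Case $s<1$.* Here $\mathcal F(v)=\mathcal X^s$. Approximate $v$ by a trigonometric polynomial. Then add $\tau I\sum_{k\ge1}2^{-\theta k}e^{2\pi i2^kt}$, where $\max(s,\frac12)<\theta<1$ and $\tau>0$ is small. The result lies in $H^s\cap H^{1/2}$. By (2) and Lemma 10, for large $n=2^k$,
$$z_{n,+}-z_{n,-}=2\tau n^{-\theta}+O(1/n)>0.$$

*Case $1\le s<\infty$.* Let $U(\epsilon),\tilde U(\epsilon)$ now be Rellich diagonalizations of $A^{(m)},B^{(m)}$, with eigenvalues in increasing order for small $\epsilon>0$. In the symmetric class take $\tilde U=\bar U$ for real $\epsilon$. Put $\mathcal E=U(0)\Xi\tilde U(0)^*$. It is unitary, and it is symmetric in the symmetric class.

Let $a^0$ be the regular zero from Lemma 13 with $L=m$. Apply Lemma 14 with $r=s$ at the point $\tau a^0$, where $\tau>0$. We obtain potentials $u_R\in\mathcal F(v)$ with
$$\limsup_{R\to\infty}\|u_R-v\|_{H^s}\le C\tau,\qquad(\widehat{u_R})_R=R^{-s}(\tau\mathcal E+o(1)).$$
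The matrices $A^{(m)},B^{(m)}$ of $u_R$ differ from those of $v$ only by scalars. Also $U(\epsilon_R)\Xi\tilde U(\epsilon_R)^*\to\mathcal E$. Now use (11), the equality case of Lemma 10, and the balance condition. For $u_R$ they give
$$z_{R,+}-z_{R,-}=(2\tau+o(1))R^{-s}+O(R^{-m-1}).$$
Since $s<m+1$, this is positive for large $R$. So $u_R\in O_T$ for large $R$, and $\tau$ can be taken arbitrarily small.

*Case $s=\infty$.* Fix an integer $r\ge1$. We must approximate $v$ in the $H^r$ norm by elements of $\mathcal F(v)\cap O_T$. Repeat the previous construction with $s=r$ but with $L=2r+2$, which Lemma 14 allows for smooth $v$. This gives a smooth $v_L\in O_T$, as close to $v$ in $H^r$ as we like, with $\Phi_l(v_L)=\Phi_l(v)$ for $l\le L$.

We correct the remaining $\Phi_l$ one at a time. For $l>L$, apply Lemma 14 to $v_{l-1}$, with $l$ constraints and exponent $r_l=(l-1)/2\ge r+1$. Use a regular point at which
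$$Q=\big(0,\dots,0,\ \Phi_l(v)-\Phi_l(v_{l-1})\big).$$
The resulting smooth potential $v_l$ has the correct $\Phi_1,\dots,\Phi_l$. Given $\theta>0$, taking $R$ large ensures $\|v_l-v_{l-1}\|_{H^{r_l-1}}\le2^{-l}\theta$.

So $v_l$ converges in $C^\infty$ to an element of $\mathcal F(v)$ within $H^r$-distance $\theta$ of $v_L$. For small $\theta$ the limit lies in the open set $O_T$.

The same correction procedure, started from $v_0=0$ with arbitrary target values, proves the last assertion of the theorem.

At $-\infty$, use frequencies $-kR$ and order the eigenvalues for $\epsilon<0$. This only multiplies $Q_l$ by $(-1)^{l-1}$. ∎

**Proof of Corollary 6.** On $Z_0$, the coefficients $\alpha_{j,l},\beta_{j,l}$ are continuous functions of $\Lambda_1,\dots,\Lambda_l$. So each $Z_l$ is relatively closed, and the first assertion follows from Theorem 5.

Let $v\in Z_l$, and let $P$ be the eigenprojection of $A_1$ for $\mu_1$. By Lemmas 13 and 14, there are arbitrarily small perturbations that fix $\Phi_1,\dots,\Phi_{l-1}$ and add a small positive multiple of $P^\circ$ to $A_l^\circ$. In the unrestricted class we keep $B_l^\circ$ fixed. In the symmetric class it changes by the conjugate matrix. For the stated values of $N$, such a perturbation destroys the identity $\alpha_{1,l}+\beta_{N,l}=\alpha_{2,l}+\beta_{N-1,l}$, while the potential stays in $Z_{l-1}$. ∎

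## 7. The gap inequality: proof of Theorem 7

We use the smallest positive Lyapunov exponent, where [1, 2] use the average. For $z=x+iy\notin\sigma(K)$ let
$$\chi(z)=\min\{\log|\tau|:\ \tau\text{ is a multiplier at }z,\ |\tau|>1\}.$$

**Step 1: behaviour at $\pm i\infty$.** Let $z=-iY$ with $Y\to+\infty$, and write a solution as $e^{Yt}(u_+,u_-)$. Then
$$u_+'=-ivu_-,\qquad u_-(t)=e^{-2Yt}u_-(0)+i\int_0^te^{-2Y(t-r)}v^*(r)u_+(r)\,dr.$$
Hence $u_+(t)=u_+(0)-i\big(\int_0^te^{-2Yr}v(r)\,dr\big)u_-(0)+(\mathcal Tu_+)(t)$, where
$$(\mathcal Tu)(t)=\int_0^tv(t')\int_0^{t'}e^{-2Y(t'-r)}v^*(r)u(r)\,dr\,dt'.$$
We need three estimates.

* By Young's inequality, $\|\mathcal T\|_{L^\infty\to L^\infty}=O(1/Y)$.
* The kernels $2Ye^{-2Yt}1_{t>0}$ form an approximate identity, so $2Y(\mathcal TI)(1)\to A_1$.
* By Cauchy–Schwarz and approximation of $v$ by bounded functions, $\sup_t\int_0^1e^{-2Y|t-r|}\|v(r)\|\,dr=o(Y^{-1/2})$.

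They show that $e^{-Y}M(-iY)=(I\oplus0)+o(Y^{-1/2})$, with upper left block $I+(A_1+o(1))/(2Y)$. By Lemma 11 there are multipliers $e^Y\big(1+(\mu_j+o(1))/(2Y)\big)$, $1\le j\le N$. At $z=iY$ the two blocks exchange roles. Therefore
$$\chi(-iY)\le Y+\frac{\mu_1+o(1)}{2Y},\qquad\chi(iY)\le Y+\frac{\nu_1+o(1)}{2Y}.\tag{14}$$

**Step 2: $\chi$ is superharmonic and $\chi\ge|y|$.** Let $P(z)$ be the Riesz projection of $M(z)$ for the multipliers outside the unit circle. It is analytic on $\mathbb C\setminus\sigma(K)$. Its rank is locally constant, and nonzero by Step 1. So $\chi$ is well defined and continuous.

The function $-\chi$ is the logarithm of the spectral radius of $M^{-1}P$. It is subharmonic by Vesentini's theorem, which says that the logarithm of the spectral radius of an analytic matrix function is subharmonic [11, §6.4].

Every solution $f$ satisfies $(Jf,f)'=-2y|f|^2$. Suppose $f(t+1)=\tau f(t)$ with $f\ne0$, and put $u=|\tau|^{-t}f$. Then $(Ju,u)$ is periodic, so
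$$y\langle|u|^2\rangle+\log|\tau|\,\langle(Ju,u)\rangle=0.$$
Since $|(Ju,u)|\le|u|^2$, we get $\chi\ge|y|$.

**Step 3: comparison.** We use the extended maximum principle [11, §3.6]. On a plane domain whose boundary contains a segment, a subharmonic function that is bounded above and has $\limsup\le0$ at every finite boundary point is $\le0$.

For a gap $g=(a,b)$ let $h_g(z)=\operatorname{Re}\sqrt{(z-a)(b-z)}$ on the domain $(\mathbb C\setminus\mathbb R)\cup g$. This function is harmonic, tends to $0$ at finite boundary points, and satisfies $h_g\le|y|+|g|/2$. The principle applied to $h_g-\chi$ gives $\chi\ge h_g$.

Take finitely many gaps. Let $\varphi$ equal $h_g$ on each of them and $0$ elsewhere on $\mathbb R$. Applying the principle in each half-plane shows that $\chi-|y|$ dominates the Poisson integral of $\varphi$. Hence
$$\liminf_{Y\to\infty}Y\big(\chi(\pm iY)-Y\big)\ge\frac1\pi\int_{\mathbb R}\varphi=\frac18\sum|g|^2,$$
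with the sum over the chosen gaps. Comparing with (14) proves the inequality.

For constant $v$, the band functions are $\pm\sqrt{k^2+\mu_j}$ and $\mu_j=\nu_j$. Thus $\mathbb R\setminus\sigma(K)=(-\sqrt{\mu_1},\sqrt{\mu_1})$, and equality holds. ∎
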